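\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[The local--global generation property of commutators]{A short proof of the local--global generation property of commutators in finite $\pi$-soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a $\pi$-group $A$ act on a finite $\pi$-soluble group $G$, and assume that every set of commutators $[g,a]$, with $g\in G$ and $a\in A$, generates an $r$-generator subgroup. Acciarri, Guralnick, Khukhro, and Shumyatsky proved that the rank of $[G,A]$ is then bounded by a function of $r$. We give a short proof, in which a counting argument bounds the chief factors directly. It needs neither Hall--Higman type theorems nor the earlier theorem on coprime automorphisms, which is recovered as a special case.
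\end{abstract}

\maketitle

\section*{Introduction}

A finite group has (Pr\"ufer) rank at most $r$ if each of its subgroups is $r$-generator, that is, has a generating set of size at most $r$. When a group $A$ acts on a group $G$ by automorphisms, we write
$$
I_G(A)=\{[g,a]=g^{-1}g^a\mid g\in G,\ a\in A\},\qquad [G,A]=\langle I_G(A)\rangle .
$$
A finite group is $\pi$-soluble, where $\pi$ is a set of primes, if each of its composition factors is a $\pi'$-group or has prime order. The following theorem is due to C.~Acciarri, R.~M.~Guralnick, E.~Khukhro, and P.~Shumyatsky \cite[Theorem~A]{pi}.

\begin{theoremA}
Let $G$ be a finite $\pi$-soluble group, and $A$ a finite $\pi$-group acting on $G$ by automorphisms. If every subset of $I_G(A)$ generates an $r$-generator subgroup, then the rank of $[G,A]$ is bounded by a function of $r$ alone.
\end{theoremA}

The action need not be faithful. Thus the statement covers $\pi$-subgroups of $G$ acting by conjugation, as well as arbitrary groups of automorphisms of soluble groups \cite[Corollaries~B and~C]{pi}.

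The theorem was reached in three stages. For one coprime automorphism, a bound depending also on its order was found in \cite{tams}. The full coprime case is \cite[Theorem~1.4]{agks}; its proof uses \cite{tams}, a theorem of Hartley and Isaacs, and a non-modular Hall--Higman type theorem. The proof in \cite{pi}, the only one known to us, takes the coprime case as an input. It then treats in turn nilpotent $G$, $p$-groups $A$ (by the Hall--Higman Theorem~B and induction on the $p$-length), cyclic $A$ (by separating small and big primes), and arbitrary $A$ (by induction on the Fitting height). Related results on Carter subgroups are obtained in \cite{carter}, again with the help of the coprime case.

The proof below makes none of these reductions and assumes no result of those four papers. Its main observation is that if $r+2$ conjugates $a,a^{g_1},\dots,a^{g_{r+1}}$ of an element $a\in A$ act with disjoint non-empty supports, then the commutators $[g_j,a]$ generate a group that is not $r$-generator. This bounds both the number of simple factors in a semisimple section of $[G,A]$ and the number of Clifford components of a non-central abelian chief factor. It follows that the non-central chief factors have bounded rank, and then the Sylow subgroups of $[G,A]$ can be handled one prime at a time. Like the original proof, ours relies on the classification of finite simple groups.

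Several ingredients are borrowed. Disjoint supports are found by the averaging argument behind the finite form of P.~M.~Neumann's separation lemma; see \cite{bbmn}. Lemma~\ref{l-coprime} is contained in \cite[Theorem~1.2 and Lemma~2.2]{tams}; we reprove it, with a $2\times2$ matrix in place of a character computation. The first paragraph of the proof of Lemma~\ref{l-count} and the treatment of a single simple factor in Lemma~\ref{l-semisimple} follow \cite[\S\,3.2]{agks}. The use of Clifford theory and of generation by conjugates in Proposition~\ref{p-chief} is a familiar technique for linear groups; compare \cite{hls}. Lemma~\ref{l-series} is a variant of \cite[Lemma~4.1]{tams}. Finally, the way in which the Lubotzky--Mann theorems are used in Lemmas~\ref{l-gen} and~\ref{l-rank} goes back to \cite{tams,pi}.

Standard facts are recalled in \S\,\ref{s-prel}, and \S\,\ref{s-coprime} contains one lemma on simple groups. The chief factors are bounded in \S\,\ref{s-chief}, and Theorem~A is deduced in \S\,\ref{s-main}. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending on $a,b,\dots$ only.

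\section{Preliminaries}\label{s-prel}

All groups are finite. Simple groups are understood to be non-abelian, and a semisimple group is a direct product of simple groups. We freely use the basic properties of coprime action and of the generalized Fitting subgroup $F^*(X)=F(X)E(X)$; see \cite{isaacs}. The rank of $X$ is at most the sum of the ranks of $N$ and $X/N$ for any normal subgroup $N$.

\begin{lemma}\label{l-standard}
Let $X$ be a group, and $p$ a prime.
\begin{itemize}
\item[\rm (a)] If all Sylow subgroups of $X$ have rank at most $s$, then $X$ has rank at most $s+1$.
\item[\rm (b)] If $X/Z(X)$ has rank at most $s$, then $X'$ has $s$-bounded rank.
\item[\rm (c)] If $X$ is a $d$-generator $p$-group with $X'\leqslant X^{p^2}$, then $X$ has rank at most $d$.
\item[\rm (d)] A $d$-generator nilpotent group of class $c$ has $(c,d)$-bounded rank.
\item[\rm (e)] The rank of $GL_n(p)$ is $n$-bounded.
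\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the theorem of Guralnick \cite{gur} and Lucchini \cite{luc}. Part (b) is \cite[Theorem~4.2.3]{LM}; see also \cite{ks}. In (c) the group is powerful, and the assertion is another theorem of Lubotzky and Mann; see \cite[Theorem~2.9]{ddms}. In (d) the lower central series refines to a series of $(c,d)$-bounded length with cyclic factors. In (e) a Sylow $p$-subgroup has order at most $p^{n^2}$. Any other Sylow subgroup is monomial over $\overline{\mathbb F}_p$, so it has an abelian normal subgroup of rank at most $n$ and index at most $n!$. Now apply~(a).
\end{proof}

Let $S$ be a simple group of Lie type, of (twisted) Lie rank $l$, over $\mathbb F_q$, where $q=p^f$; the Tits group is counted as sporadic. We need the following facts, for which see \cite[Chapters~2 and~3]{gls}. The order of $\Out S$ is $(l,f)$-bounded, and $S$ embeds in $GL_n(p)$ for an $(l,f)$-bounded $n$. The standard Sylow $p$-subgroup $U$ has an elementary abelian quotient $W$, corresponding to the simple roots, which is the direct sum of the additive groups of $l$ fields containing $\mathbb F_q$. Field automorphisms act on these summands in the natural way. Note that $\dim_{\mathbb F_p}W\geqslant lf$.

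\begin{lemma}\label{l-simple}
Let $M$ be a semisimple group of rank $s$. Then $M$ has at most $s$ simple factors, and $\Aut M$ has $s$-bounded rank. Each simple factor is generated by $s$-boundedly many conjugates of any one of its non-trivial elements.
\end{lemma}

\begin{proof}
There are at most $s$ factors because all of them have even order. A factor $S$ is sporadic, or alternating of degree at most $3s+2$, or of Lie type with $lf\leqslant s$. So $|\Out S|$, and therefore $|\Out M|$, is $s$-bounded. The last assertion is clear for factors of $s$-bounded order. For groups of Lie type, the number of conjugates required is bounded in terms of the Lie rank by a theorem of Hall, Liebeck, and Seitz \cite{hls}; sharper bounds are given in \cite{gs}.
\end{proof}

\section{Coprime automorphisms of simple groups}\label{s-coprime}

\begin{lemma}\label{l-coprime}
Let $\alpha\ne1$ be an automorphism of a simple group $S$ with $(|\alpha|,|S|)=1$.
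\begin{itemize}
\item[\rm (a)] If every set of commutators $[g,\alpha]$, $g\in S$, generates an $r$-generator subgroup, then $S$ has $r$-bounded rank.
\item[\rm (b)] Some commutator $[g,\alpha]$, $g\in S$, has even order.
\end{itemize}
\end{lemma}

\begin{proof}
By the classification, $S$ is of Lie type and $\alpha$ is conjugate in $\Aut S$ to a field automorphism acting non-trivially on $\mathbb F_q$; see \cite{gls}. We assume that $\alpha$ is such an automorphism and use the notation of \S\,\ref{s-prel}.

(a) The fixed points of $\alpha$ in each summand of $W$ form a proper subfield. Hence $r\geqslant\dim[W,\alpha]\geqslant\frac12\dim W\geqslant\frac12 lf$, and Lemma~\ref{l-standard}(e) applies.

(b) If $p=2$, take any $[u,\alpha]\ne1$ with $u\in U$. If $p$ is odd, then $\alpha$ acts non-trivially on an invariant section isomorphic to $PSL_2(q)$. This section comes from two opposite long root subgroups of order $q$ or, in a Ree group, from the centralizer of an involution fixed by $\alpha$. So we may assume that $S=PSL_2(q)$ and that $\alpha$ acts on matrix entries.

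Choose $b\in\mathbb F_q$ with $b^\alpha\ne b$. As $q$ and $|\alpha|$ are odd, the additive map $x\mapsto x+x^\alpha$ of $\mathbb F_q$ is injective, so $c+c^\alpha=2bb^\alpha$ for some $c$. Here $c\ne b^2$, since $(b-b^\alpha)^2\ne0$. Thus
$$
g=\begin{pmatrix}1&b\\ b&c\end{pmatrix}\quad\text{is invertible and}\quad
\operatorname{tr}(g^{-1}g^\alpha)=\frac{c+c^\alpha-2bb^\alpha}{c-b^2}=0 ,
$$
so that $[g,\alpha]$ is an involution in $PGL_2(q)$. By coprime action $PGL_2(q)=C_{PGL_2(q)}(\alpha)S$, and hence $[g,\alpha]=[h,\alpha]$ for some $h\in S$.
\end{proof}

\section{Chief factors}\label{s-chief}

From now on $G$, $A$, and $r$ satisfy the hypotheses of Theorem~A. Let $\Gamma=GA$ be the semidirect product, and put $I=I_G(A)$ and $H=[G,A]$. Then $H$ is an $r$-generator normal subgroup of $\Gamma$.

By a \emph{normal section} we mean a quotient $K/L$, where $L\leqslant K\leqslant H$ and both $K$ and $L$ are normal in $\Gamma$. It is a \emph{chief factor} if it is a minimal normal subgroup of $\Gamma/L$, and it is \emph{central} if $H$ centralizes it. Since the centralizer of a normal section is normal in $\Gamma$,
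\begin{equation}\label{e-central}
\text{a normal section centralized by $A$ is central.}
\end{equation}
If $V$ is a normal section, then each subset of $I_V(A)$ is the image of a subset of $I$, and so generates an $r$-generator group. In particular, $\dim[V,A]\leqslant r$ when $V$ is elementary abelian; dimensions are always taken over the prime field.

The next lemma is the key to the proof.

\begin{lemma}\label{l-count}
Let $V=V_1\times\dots\times V_m$ be a normal section, where the $V_i$ are permuted by $\Gamma$ and are either all simple or all elementary abelian $p$-groups. If every $\Gamma$-orbit on the factors contains a factor not centralized by $A$, then $m\leqslant4r^2(r+1)$.
\end{lemma}

\begin{proof}
Put $p=2$ if the factors are simple. Let $\Sigma$ be the set of factors not centralized by~$A$; this set is $A$-invariant. Consider an $A$-orbit of length $t$ in $\Sigma$. If $t>1$, take an element $v$ of order $p$ in one of its factors, and elements $a_2,\dots,a_t\in A$ moving this factor to the others. The commutators $v^{-1}v^{a_i}$ generate an elementary abelian group of order $p^{t-1}$. If the orbit is a single factor $V_i$, then $I_{V_i}(A)$ contains an element of order divisible by $p$. This is obvious if $V_i$ is abelian; if $V_i$ is simple, then it is a $\pi'$-group and Lemma~\ref{l-coprime}(b) applies. The commutators chosen for all the orbits generate an abelian group whose Sylow $p$-subgroup has rank at least $|\Sigma|/2$. Hence $|\Sigma|\leqslant2r$.

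Let $\Omega$ be a $\Gamma$-orbit on the factors, and let $\Delta=\Sigma\cap\Omega$. It suffices to prove that $|\Omega|\leqslant(r+1)|\Delta|^2$, since summing over the orbits then gives $m\leqslant(r+1)|\Sigma|^2$. Suppose the contrary. For any $T\subseteq\Omega$ with $|T|\leqslant(r+1)|\Delta|$, transitivity gives
$$
\frac1{|\Gamma|}\sum_{x\in\Gamma}|\Delta^x\cap T|=\frac{|\Delta|\,|T|}{|\Omega|}<1 .
$$
So some $\Delta^x$ misses $T$, and we can take $x\in G$ because $\Gamma=AG$ and $\Delta$ is $A$-invariant. We can therefore choose successively $g_0=1,g_1,\dots,g_{r+1}\in G$ such that the sets $\Delta^{g_j}$ are pairwise disjoint.

Some $a\in A$ induces an automorphism of order $n>1$ on the product of the factors in~$\Omega$. Let $b_j$ be the automorphism of this product induced by $a^{g_j}$. It permutes the factors in $\Delta^{g_j}$ and centralizes all the others. Hence $\langle b_0,\dots,b_{r+1}\rangle=\langle b_0\rangle\times\dots\times\langle b_{r+1}\rangle$. The commutators $[g_j,a]=(a^{g_j})^{-1}a$, for $1\leqslant j\leqslant r+1$, induce the automorphisms $b_j^{-1}b_0$, which generate a direct product of $r+1$ cyclic groups of order $n$. This group is not $r$-generator, contrary to the hypothesis on $I$.
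\end{proof}

\begin{lemma}\label{l-semisimple}
Every semisimple normal section has $r$-bounded rank.
\end{lemma}

\begin{proof}
The product of the simple factors in a $\Gamma$-orbit is a non-abelian normal section, so it is not central, and by \eqref{e-central} it is not centralized by $A$. Thus the number of simple factors is $r$-bounded by Lemma~\ref{l-count}, and it remains to bound the rank of a factor $S$ that is not centralized by some $a\in A$. If $S^a=S$, use Lemma~\ref{l-coprime}(a), as $S$ is a $\pi'$-group. If $S^a\ne S$, then any subgroup $B\leqslant S$ is the projection to $S$ of the $r$-generator subgroup $\langle b^{-1}b^a\mid b\in B\rangle$ of $S\times S^a$.
\end{proof}

\begin{proposition}\label{p-chief}
Every non-central abelian chief factor $V$ has $r$-bounded dimension.
\end{proposition}

\begin{proof}
Let bars denote images in $GL(V)$, so that $\bar\Gamma$ is irreducible and $\bar H\ne1$. For $x\in\bar\Gamma$ put $\delta(x)=\dim[V,x]$. Then $\dim[V,\langle x_1,\dots,x_k\rangle]\leqslant\sum\delta(x_i)$. As $\delta$ is constant on conjugacy classes, it follows that $\delta([x,y])\leqslant2\min\{\delta(x),\delta(y)\}$. In particular, $\delta(y)\leqslant2r$ for all $y\in\bar I$.

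Among the normal subgroups of $\bar\Gamma$ that lie in $\bar H$ and contain a non-trivial element of $\bar I$, choose a minimal one, $N$. Fix $1\ne y\in N\cap\bar I$ and put $Z=Z(N)$. If $M<N$ is normal in $\bar\Gamma$, then $I_M(\bar A)\subseteq M\cap\bar I=\{1\}$, whence $M\leqslant Z$ by \eqref{e-central}. So either $N=Z$, or $N/Z$ is a chief factor and $y\notin Z$.

Suppose first that $N/Z$ is abelian. Then $Z$ contains an element $z\ne1$ with $\delta(z)\leqslant4r$: take $z=y$ if $y\in Z$, and otherwise take $z=[y,x]\ne1$ with $x\in N$. By Clifford's theorem $V=V_1\oplus\dots\oplus V_m$, where the homogeneous $Z$-components $V_i$ are permuted transitively by $\Gamma$. By \eqref{e-central} and Lemma~\ref{l-count}, $m$ is $r$-bounded. The element $z$ acts non-trivially on some~$V_i$. Since $Z$ is abelian and $V_i$ is homogeneous, $[V_i,z]=V_i$. Hence $\dim V_i\leqslant4r$ and $\dim V\leqslant4rm$.

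Now suppose that $N/Z$ is non-abelian. Then it is semisimple, of $r$-bounded rank by Lemma~\ref{l-semisimple}, and $\Gamma$ is transitive on its simple factors. The element $yZ$ projects non-trivially to some simple factor $S$. So there is $x\in N$ with $xZ\in S$ such that the image of $z=[y,x]$ is a non-trivial element of $S$. Again $\delta(z)\leqslant4r$. By Lemma~\ref{l-simple} we have $N=YZ$, where $Y$ is generated by an $r$-bounded number $k$ of $\bar\Gamma$-conjugates of $z$. Then $Y'=N'$ is a non-trivial normal subgroup of the irreducible group $\bar\Gamma$. Hence $V=[V,N']=[V,Y]$ and $\dim V\leqslant4rk$.
\end{proof}

\section{$\pi$-Groups acting on $\pi$-soluble groups}\label{s-main}

We pass from chief factors to the whole of $H$ by means of the following lemma.

\begin{lemma}\label{l-series}
Every elementary abelian normal section $V$ has a $\Gamma$-invariant series of length at most $2r+1$ in which each factor is central or chief.
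\end{lemma}

\begin{proof}
We obtain a series of length at most $2d+1$ by induction on $d=\dim[V,A]\leqslant r$. Let $V_0$ be the largest $\Gamma$-invariant subspace centralized by $A$; it is central by \eqref{e-central}. If $V_0\ne V$, choose a chief factor $V_1/V_0$ with $V_1\leqslant V$. Then $0\ne[V_1,A]\leqslant V_1\cap[V,A]$. So $\dim[V/V_1,A]<d$, and induction applies to $V/V_1$.
\end{proof}

In the next three lemmas $p$ is a prime such that $O_{p'}(H)=1$, and $P=O_p(H)=F(H)$. Let
\begin{equation}\label{e-series}
P=P_0\geqslant P_1\geqslant\dots\geqslant P_t=\Phi(P),\qquad t\leqslant2r+1,
\end{equation}
be a series given by Lemma~\ref{l-series}. By Proposition~\ref{p-chief}, each of its factors is central or has $r$-bounded dimension.

\begin{lemma}\label{l-top}
The rank of $H/P$ is $r$-bounded.
\end{lemma}

\begin{proof}
Put $E=E(H)$, and let $C$ be the intersection of the centralizers in $H$ of $E/Z(E)$ and of all the factors of \eqref{e-series}. Then $H/C$ embeds in the direct product of $\Aut(E/Z(E))$ and at most $2r+1$ groups $GL_n(p)$ with $r$-bounded $n$. So $H/C$ has $r$-bounded rank by Lemmas~\ref{l-semisimple}, \ref{l-simple}, and~\ref{l-standard}(e).

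A $p'$-element of $C$ centralizes $P$ by coprime action, and it centralizes the perfect group $E$ by the Three Subgroups Lemma. It therefore lies in $C_H(F^*(H))\leqslant P$ and is trivial. Thus $C$ is a normal $p$-subgroup of $H$, and so $C\leqslant P$.
\end{proof}

\begin{lemma}\label{l-gen}
The group $P$ has an $r$-bounded number of generators.
\end{lemma}

\begin{proof}
We show by induction that $H/P_i$ has $(r,i)$-bounded rank; the case $i=0$ is Lemma~\ref{l-top}. The step is immediate if $P_i/P_{i+1}$ has $r$-bounded dimension. Otherwise this factor is central. Then the derived subgroup of $H/P_{i+1}$ has $(r,i)$-bounded rank by Lemma~\ref{l-standard}(b), and the abelianization has rank at most $r$ because $H$ is $r$-generator. Taking $i=t$, we see that $P/\Phi(P)$ has $r$-bounded rank.
\end{proof}

\begin{lemma}\label{l-rank}
The rank of $P$ is $r$-bounded.
\end{lemma}

\begin{proof}
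Put $c=2r+1$. Being a normal $p$-subgroup of $\Gamma$, the group $P$ centralizes every chief factor of $p$-power order. So Lemma~\ref{l-series} gives
\begin{equation}\label{e-phi}
[K,\underbrace{P,\dots,P}_{c}]\leqslant\Phi(K)\qquad\text{for every $K\leqslant P$ normal in $\Gamma$.}
\end{equation}
Let $k=2c+1$, and let $N=\gamma_k(P)$ be the $k$-th term of the lower central series. Applying \eqref{e-phi} to $N$ and then to $\Phi(N)$, we obtain
$$
\gamma_{2k-1}(P)=\gamma_{k+2c}(P)\leqslant\Phi(\Phi(N))\leqslant N^{p^2}N'\leqslant N^{p^2}\gamma_{2k}(P).
$$
Since $P/N^{p^2}$ is nilpotent, this forces $\gamma_{2k-1}(P)\leqslant N^{p^2}$. In particular, $N'\leqslant N^{p^2}$.

By \eqref{e-phi} the group $P/\Phi(N)$ has class less than $k+c$, so it has $r$-bounded rank by Lemmas~\ref{l-gen} and~\ref{l-standard}(d). This bounds both the rank of $P/N$ and the number of generators of~$N$. By Lemma~\ref{l-standard}(c), the latter bounds the rank of $N$.
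\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
Let $p$ be any prime. The action of $A$ on $G/O_{p'}(H)$ satisfies the hypotheses of the theorem, and $[G/O_{p'}(H),A]=H/O_{p'}(H)$. By Lemmas~\ref{l-top} and~\ref{l-rank}, the rank of $H/O_{p'}(H)$ is $r$-bounded. Hence so is the rank of a Sylow $p$-subgroup of $H$. The bound does not depend on $p$, and Lemma~\ref{l-standard}(a) completes the proof.
\end{proof}

\begin{remark}
The assumptions involving $\pi$ were needed only to prove Lemma~\ref{l-semisimple}, directly and through the semisimple case of Lemma~\ref{l-count}. If they are dropped, the same argument shows that the rank of $[G,A]$ is $(r,s)$-bounded, where $s$ is an upper bound for the ranks of the semisimple normal sections. The examples in \cite[\S\,5]{agks} show that the dependence on $s$ cannot then be removed.
\end{remark}

\end{document}
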